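# Who Should Be Paid to Work? The Approximability of Optimal Contracts in Series-Parallel Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In the combinatorial agency model of Babaioff, Feldman, and Nisan, a principal pays agents for hidden effort, and a Boolean function of the agents' results decides whether her project succeeds. Emek and Feldman gave a fully polynomial-time approximation scheme (FPTAS) for the optimal contract when this function is an OR. For series-parallel networks, their scheme may fail on a small fraction of the instances, and the existence of an FPTAS remained open.

We show that no FPTAS exists unless P = NP. Let all $n$ agents have cost 1 and succeed with a fixed probability $\delta$ when they work and $\gamma<\delta$ when they do not. Paying nobody is then a $(\delta/\gamma)^n$-approximation. We prove that the factor $(\delta/\gamma)^{n-n^\varepsilon}$ is NP-hard to achieve for every $\varepsilon>0$.

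For arbitrary agents, we classify all classes of series-parallel networks that are closed under restrictions. On each class, the problem is solvable in polynomial time, or it is NP-hard and has an FPTAS, or it is NP-hard to approximate within exponential factors. In particular, we obtain an FPTAS for OR-of-ANDs.

## 1 Introduction

A sender wants a message to cross a network whose links are run by selfish operators. Each operator can make a link more reliable at a private cost. The sender sees only whether the message arrives, so she can only promise payments for this event. Which operators should she motivate?

Babaioff, Feldman, and Nisan [1] formalized this question as *combinatorial agency*; see also the journal version with Winter [2]. In general networks, finding an optimal contract is #P-hard, because it is at least as hard as computing the reliability of a network. In series-parallel networks this obstacle disappears, since every contract can be evaluated in polynomial time. Babaioff et al. therefore asked for the complexity of this case.

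**Related Work.** The problem can be solved in polynomial time for a single path, that is, for the AND function [1, 2]. Emek and Feldman [5] showed that it is NP-hard for parallel links, that is, for the OR function, and gave an FPTAS for that case. For all series-parallel networks, they gave a scheme that returns a $(1+\varepsilon)$-approximation on all but an arbitrarily small fraction of the relevant instances and reports failure on the rest. This left open whether the exceptions can be removed. To our knowledge, neither a constant-factor approximation nor any hardness of approximation was known for these networks.

Later work describes the project by a set function instead of a network. There is an FPTAS for additive functions and a constant-factor approximation for submodular functions [4]. Unless P = NP, gross substitutes admit no PTAS [6] and supermodular functions admit no constant-factor approximation [3]. These results do not decide the series-parallel case, whose success function is in general neither submodular nor supermodular.

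**Our Contribution.** We answer the question negatively, even for *identical* agents. The input then consists only of the network and the principal's value. Up to a lower-order term in the exponent, no polynomial-time algorithm has a better guarantee than the empty contract, unless P = NP (Theorem 4.1).

For arbitrary agents, we determine which classes of networks admit an FPTAS (Theorem 5.1). Write the network as a formula with alternating gates. Let $\omega$ be the largest number of agents below an OR gate, and let $\omega^-$ be the same maximum over the OR gates other than the root. Table 1 summarizes the results.

| Formulas | Agents | Complexity | Reference |
|---|---|---|---|
| all | identical | $(\delta/\gamma)^n$-approximation | Obs. 2.2 |
| depth at most 6 | identical | factor $(\delta/\gamma)^{n-n^\varepsilon}$ is NP-hard | Thm. 4.1 |
| $\omega$ bounded | arbitrary | polynomial time (essentially [1]) | Thm. 5.1(a) |
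| $\omega$ unbounded, $\omega^-$ bounded | arbitrary | NP-hard, FPTAS | Thm. 5.1(b) |
| $\omega^-$ unbounded | arbitrary | factor $2^{n^d}$ is NP-hard for every $d$ | Thm. 5.1(c) |

*Table 1: Overview of the results. The last three rows concern classes closed under restrictions.*

Our reductions encode an equation as the unique maximum of a strictly concave function, first with irrational numbers that are rounded afterward. This technique is used in the NP-hardness proof for Penalty Sum by van Iersel et al. [7]; see also Schestag [10, Section 2.6]. Concave quadratics play a similar role for contracts in [4, 6]. Attaching an agent in series to test a threshold appears in the #P-hardness proof of [1].

**Structure of the Paper.** Section 2 defines the problem, and Section 3 provides tools shared by all reductions. Section 4 treats identical agents and Section 5 treats arbitrary agents. Section 6 lists open questions.

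## 2 Preliminaries

### 2.1 Definitions

A *formula* is a rooted tree whose inner vertices are $\wedge$ and $\vee$ gates with at least two children and whose leaves are distinct *agents*. Formulas describe two-terminal series-parallel networks, with $\wedge$ for series and $\vee$ for parallel composition. Unless stated otherwise, adjacent gates of the same type are merged. We write $N(F)$ for the set of agents of $F$ and $n$ for its size.

Agent $i$ has a cost $c_i>0$ and probabilities $0<\gamma_i<\delta_i<1$. A *contract* is the set $S$ of agents who work. Agent $i$ succeeds with probability $\delta_i$ if $i\in S$ and with probability $\gamma_i$ otherwise, independently of the others. For a subformula $G$, let $t_G(S)$ be the probability that $G$ is true. Define

$$\Delta_{G,i}(S):=t_G(S\cup\{i\})-t_G(S\setminus\{i\}),\qquad P_G(S):=\sum_{i\in S\cap N(G)}\frac{c_i}{\Delta_{G,i}(S)},\qquad E_G(S):=t_G(S)P_G(S).$$

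We call $\Delta_{G,i}$ the *marginal* of $i$ in $G$. It equals $\delta_i-\gamma_i$ times the probability that $i$ is *pivotal*, that is, that the result of $i$ decides $G$.

The number $P_F(S)$ is the least total payment, due upon success, that makes $S$ a Nash equilibrium [1]. If success has value $v$ for the principal, then her *utility* is

$$u(S):=t_F(S)\,\bigl(v-P_F(S)\bigr)=v\,t_F(S)-E_F(S).$$

> **Optimal Contract**
> **Input:** A formula $F$, rationals $\gamma_i,\delta_i,c_i$ for each agent, and a rational $v>0$, all encoded in binary.
> **Task:** Find a contract $S$ that maximizes $u(S)$.

The maximum is denoted by $\mathrm{OPT}$. It is positive because $u(\emptyset)>0$. A contract $S$ is an *$r$-approximation* if $u(S)\ge \mathrm{OPT}/r$. Agents are *$(\gamma,\delta)$-identical* if $\gamma_i=\gamma$, $\delta_i=\delta$, and $c_i=1$ for all $i$.

### 2.2 Preliminary Observations

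**Observation 2.1.** *Fix a contract.*

*(a) If $G=G_1\wedge\dots\wedge G_k$, then $t_G=\prod_j t_{G_j}$ and $E_G=\sum_j E_{G_j}$.*

*(b) If $G=G_1\vee\dots\vee G_k$, then $t_G=1-Q$ and $P_G=A/Q$, where $Q:=\prod_j(1-t_{G_j})$ and $A:=\sum_j(1-t_{G_j})P_{G_j}$.*

*Proof.* For an agent of $G_j$, the marginal in $G$ is the marginal in $G_j$ multiplied by $\prod_{l\ne j}t_{G_l}$ in case (a) and by $\prod_{l\neq j}(1-t_{G_l})$ in case (b). ∎

In particular, $u(S)$ can be computed exactly in polynomial time.

**Observation 2.2.** *For $(\gamma,\delta)$-identical agents, the empty contract is a $(\delta/\gamma)^n$-approximation.*

*Proof.* As a function of the success probability $p$ of one agent, $t_F$ has the form $a+bp$ with $a,b\ge0$. Adding an agent to a contract thus multiplies $t_F$ by at most $\delta/\gamma$. Hence $u(S)\le v\,t_F(S)\le(\delta/\gamma)^n u(\emptyset)$. ∎

All our reductions start from the following problem. We write $w(I):=\sum_{i\in I}w_i$.

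> **Balanced Partition**
> **Input:** Rationals $w_1,\dots,w_m$ with sum 2 and a common denominator $W\le 2^m$ such that $|w_i-2/m|\le 2/m^2$ for all $i$.
> **Question:** Is there a set $I$ with $w(I)=1$?

**Observation 2.3.** *Balanced Partition is NP-hard, even if $m$ must exceed any given constant.*

*Proof.* In the NP-hard problem Partition [8], we are given nonnegative integers $a_1,\dots,a_k$ with sum $2T$ for a positive integer $T$, and we ask for a subset with sum $T$. Append zeros until $k\ge\log_2T+8$ and $k$ exceeds the given constant. Let $m:=2k$, $B:=2mT$, and $W:=kB+T=(m^2+1)T\le 2^m$.

Take the $k$ numbers $(B+a_i)/W$ and $k$ copies of $B/W$. Their sum is 2, and each differs from $2/m$ by at most $2T/W\le 2/m^2$. Since $B>2T$, a subset has sum 1 exactly if it has $k$ elements and its numbers $a_i$ add up to $T$. Every solution of Partition can be filled up to $k$ elements with copies of $B/W$. ∎

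From now on, $m$ is sufficiently large, and we set

$$\theta:=2^{-2m-3},\qquad \eta:=2^{-m^3}.$$

In a no-instance, every set $I$ satisfies $(w(I)-1)^2\ge W^{-2}\ge 8\theta$.

## 3 Tools for the Reductions

Each reduction first creates a tiny additive gap and then turns it into a large multiplicative gap. We begin with the second step.

**Lemma 3.1.** *Let a formula $G$ with value $V$ have optimum $\mathrm{OPT}$. Let $z_1,\dots,z_K$ be new agents with common parameters $\gamma,\delta,c$, and let $D:=Kc\delta/(\delta-\gamma)$. The optimum $\mathrm{OPT}'$ of $G\wedge z_1\wedge\dots\wedge z_K$ with value $V\delta^{-K}$ satisfies*

$$\mathrm{OPT}-D\ \le\ \mathrm{OPT}'\ \le\ \max\{\mathrm{OPT}-D,\ V(\gamma/\delta)^K\}.$$

*Proof.* By Observation 2.1(a), a contract that consists of $S\subseteq N(G)$ and $k$ new agents has utility

$$V(\gamma/\delta)^{K-k}\,t_G(S)-E_G(S)-kD/K.$$

This is convex in $k$, so it is largest at $k=0$ or $k=K$. For $k=0$, it is at most $V(\gamma/\delta)^K$. For $k=K$, it is the original utility of $S$ minus $D$. ∎

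An *ideal instance* may have real parameters. It may also have *constant leaves* $[p]$, which succeed independently with probability $p$ and belong to no contract. Observation 2.1 remains valid. We say that an ideal instance *encodes* an instance of Balanced Partition *with peak $U$* if $\mathrm{OPT}\ge U$ in the yes-case and $\mathrm{OPT}\le U-4\theta$ in the no-case.

**Lemma 3.2.** *Consider two ideal instances on the same formula with $\ell$ leaves whose corresponding parameters differ by at most $\eta'$. Suppose that in both instances the costs and the value are at most $M$, and that all numbers $\gamma_i$, $\delta_i-\gamma_i$, $1-\delta_i$, as well as $p$ and $1-p$ for each constant leaf $[p]$, are at least $1/M$. Then the two utilities of any contract differ by at most $5\ell^2M^{2\ell+1}\eta'$.*

*Proof.* Each agent is pivotal for some assignment of the other leaves. Every marginal is therefore at least $M^{-\ell}$, and $|v-P|\le\ell M^{\ell+1}$.

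Between the two instances, success probabilities differ by at most $\ell\eta'$ and marginals by at most $2\ell\eta'$. So each term $c_i/\Delta_i$ differs by at most $M^\ell\eta'+2\ell M^{2\ell+1}\eta'$. The utilities thus differ by at most

$$\ell\eta'\cdot\ell M^{\ell+1}+\eta'+\ell\bigl(M^\ell+2\ell M^{2\ell+1}\bigr)\eta'\le 5\ell^2M^{2\ell+1}\eta'.\qquad∎$$

All our ideal instances have $\ell=O(m)$ and $M=2^{O(m)}$. Hence:

> (R) Changing every parameter by at most $2\eta$ changes every utility by at most $\theta$.

Their parameters arise from the $w_i$ by $O(m)$ arithmetic operations, roots, and exponentials. All intermediate values are at most $2^{O(m)}$ in absolute value, and all divisors and radicands are at least $2^{-O(m)}$. The parameters can therefore be approximated within $\eta$ in polynomial time.

The last tool describes the utility at an OR gate in terms of the numbers $Q$ and $A$ of Observation 2.1(b).

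**Lemma 3.3.** *Let $\kappa\ge1$, $Y\ge1$, and $q>0$ with $qe^Y\le1/2$. Define*

$$V:=\frac{\kappa(1+Y-q)}{q^2},\qquad U:=\kappa(1+Y)\Bigl(\frac1q-1\Bigr)^2,\qquad \Phi(Q,A):=(1-Q)\Bigl(V-\frac AQ\Bigr).$$

*(a) We have $\Phi(q,\kappa Y)=U$. For all $y\ge0$ and $A\ge\kappa y$,*

$$\Phi(qe^{Y-y},A)\le U-(y-Y)^2-(A-\kappa y).$$

*(b) For all $Q\in(0,1)$ and $A\ge4\kappa(1+Y)$, we have $\Phi(Q,A)\le U-1$.*

*Proof.* (a) Write $Q:=qe^{Y-y}\le1/2$ and $g(y):=\Phi(Q,\kappa y)=V-VQ-\kappa y/Q+\kappa y$. Then

$$g'(y)=VQ-\frac{\kappa(1+y)}Q+\kappa,\qquad g''(y)=-VQ-\frac{\kappa(2+y)}Q\le-2 .$$

Substituting $y=Y$ and $Q=q$ gives $g(Y)=U$ and $g'(Y)=0$. Thus $g(y)\le U-(y-Y)^2$. Finally, $\Phi(Q,A)=g(y)-(A-\kappa y)(1/Q-1)$, and $1/Q-1\ge1$.

(b) Let $r:=\sqrt{\kappa(1+Y)}\ge1$. Then $\sqrt U\ge r$ and $\sqrt V\le r/q=\sqrt U+r$. If $A\ge V$, then $\Phi(Q,A)<0\le U-1$. Otherwise, $0<\sqrt V-\sqrt A\le\sqrt U-r\le\sqrt U-1$. The inequality of arithmetic and geometric means gives

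$$\Phi(Q,A)=V+A-(VQ+A/Q)\le(\sqrt V-\sqrt A)^2\le(\sqrt U-1)^2\le U-1.\qquad∎$$

## 4 Identical Agents

We now show that Observation 2.2 is essentially tight.

**Theorem 4.1.** *Fix rationals $0<\gamma<\delta<1$ and $\varepsilon\in(0,1)$. It is NP-hard to approximate Optimal Contract within the factor $(\delta/\gamma)^{n-n^\varepsilon}$, even if the agents are $(\gamma,\delta)$-identical and the formula has depth at most 6.*

We first build an ideal instance with identical agents and constant leaves. Afterward, we replace each constant by a network of agents that are too expensive to pay.

Let $d:=\lceil 8/\varepsilon\rceil$. Asymptotic notation in this section refers to $m\to\infty$ with $\gamma$, $\delta$, and $d$ fixed.

### 4.1 Reduction with Constants

Each number $w_i$ is represented by a pair of agents. The constants are chosen so that a working pair contributes to $A$ and to $\ln(1/Q)$ in the same ratio $\kappa$ for every $i$.

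**Construction 4.2.** Given an instance of Balanced Partition, set

$$Y:=\lceil d\ln m\rceil,\qquad s:=\frac{1+\gamma/\delta}2,\qquad \kappa:=\frac{(1+s)m^2}{2Y^2},\qquad y_i:=Yw_i .$$

For each $i$, define

$$s_i:=\frac{\kappa y_i(e^{y_i}-1)}2-1,\qquad \tau_i:=\frac{e^{y_i}-1}{e^{y_i}-s_i^2},$$

$$b_i:=\frac{s_i\delta-\gamma}{s_i\delta-\gamma+1-s_i},\qquad \alpha_i:=\frac{\tau_i}{(b_i+(1-b_i)\delta)^2}.$$

Uniformly in $i$, we have $y_i=(1+o(1))\,2Y/m$, and so $s_i=s+o(1)$. Since $\gamma/\delta<s<1$, the $b_i$ converge to a constant in $(0,1)$, and both $\tau_i$ and $\alpha_i$ are $\Theta(Y/m)$. With $(\gamma,\delta)$-identical agents $x_i$ and $x_i'$, let

$$G_i:=[\alpha_i]\wedge(x_i\vee[b_i])\wedge(x_i'\vee[b_i]).$$

One more constant aligns the peak with a multiple of $\delta/(\delta-\gamma)$. Let

$$q_1:=e^{-Y}\prod_i(1-\tau_is_i^2),\qquad f(x):=\kappa(1+Y)(1/x-1)^2 .$$

The product is $e^{-\Theta(Y)}$, so $m^{-O(d)}\le q_1\le m^{-d}$. Choose an integer $K$ such that $D:=K\delta/(\delta-\gamma)$ satisfies

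$$f(7q_1/8)\le D+2\theta\le f(3q_1/4).$$

The length of this interval tends to infinity, so such a $K$ can be computed from an approximation of its midpoint. Moreover, $m^d\le K\le m^{O(d)}$.

Let $q\in[3q_1/4,\,7q_1/8]$ solve $f(q)=D+2\theta$, and let $p_0:=1-q/q_1\in[1/8,1/4]$. Then

$$qe^Y=(1-p_0)\prod_i(1-\tau_is_i^2)\le\tfrac12 ,$$

so Lemma 3.3 applies to $\kappa$, $Y$, and $q$. The ideal instance is

$$G:=[p_0]\vee G_1\vee\dots\vee G_m$$

with the value $V=m^{O(d)}$ from that lemma. All its constants lie in $[1/m,\,1-1/m]$.

**Lemma 4.3.** *Construction 4.2 encodes the given instance with peak $U=D+2\theta$.*

*Proof.* The choice of $b_i$ gives $b_i+(1-b_i)\gamma=s_i\,(b_i+(1-b_i)\delta)$. So $G_i$ succeeds with probability $\tau_is_i^{2-j}$ if $j$ of its two agents work. The choice of $\tau_i$ gives

$$\frac{\tau_i}{1-\tau_i}=\frac{e^{y_i}-1}{1-s_i^2},\qquad \frac{1-\tau_is_i^2}{1-\tau_i}=e^{y_i}.$$

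For a contract $S$, let

$$\bar y_i:=\ln\frac{1-\tau_is_i^2}{1-t_{G_i}(S)}\ge0,\qquad a_i:=(1-t_{G_i}(S))\,P_{G_i}(S).$$

With $y:=\sum_i\bar y_i$ and $A:=\sum_ia_i$, Observation 2.1(b) yields $u(S)=\Phi(qe^{Y-y},A)$. There are three cases for each $i$.

- If no agent of $G_i$ works, then $\bar y_i=a_i=0$.
- If both work, then $\bar y_i=y_i$ and
$$a_i=\frac{2(1-\tau_i)}{\tau_i(1-s_i)}=\frac{2(1+s_i)}{e^{y_i}-1}=\kappa y_i .$$
- If exactly one works, then $\bar y_i\le y_i/2$, because $(1-\tau_is_i^2)(1-\tau_i)\le(1-\tau_is_i)^2$. Therefore
$$a_i=\frac{1-\tau_is_i}{\tau_is_i(1-s_i)}=\frac{\kappa y_i}2+\frac1{\tau_is_i}\ge\kappa\bar y_i+1 .$$

If the third case occurs, then $A\ge\kappa y+1$, and Lemma 3.3(a) gives $u(S)\le U-1$. Otherwise, let $I$ be the set of working pairs. Then $y=Yw(I)$ and $A=\kappa y$. By Lemma 3.3(a), we have $u(S)=U$ if $w(I)=1$, while $u(S)\le U-8\theta$ in a no-instance. ∎

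### 4.2 Reduction Without Constants

**Lemma 4.4.** *Given rationals $p\in(0,1)$ and $\lambda\in[\eta,1/2]$, one can construct an AND of ORs $C$ on $(\gamma,\delta)$-identical agents such that*

*(a) $|t_C(\emptyset)-p|\le\eta$,*

*(b) $\Delta_{C,i}(S)\le\lambda$ for every agent $i$ and every contract $S$, and*

*(c) $C$ has $O\bigl(\lambda^{-1}\ln(1/\lambda)\ln(1/p)+\ln^2(1/\eta)\bigr)$ agents.*

*The running time is polynomial in the bound in (c) and the length of the input.*

*Proof.* *Algorithm.* Let $\rho:=1-\gamma$. An *$L$-block* is an OR of $L$ agents. Under the empty contract, it succeeds with probability $1-\rho^L$. Let $L_0$ and $L_1$ be the least integers with $\rho^{L_0}\le\lambda$ and $\rho^{L_1}\le\eta$.

Start with the empty conjunction, which succeeds with probability $\pi=1$. For $L=L_0,\dots,L_1$, append $L$-blocks as long as $\pi$ stays at least $p$. Finally, append one more $L_1$-block.

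*Correctness.* After stage $L$, we have $\pi(1-\rho^L)<p\le\pi$. The last block therefore moves $\pi$ into $[p-\eta,p)$, which proves (a).

An agent of an $L$-block is pivotal only if the other $L-1$ agents of that block fail. Under every contract, its marginal is thus at most $(\delta-\gamma)\rho^{L-1}\le\rho^L\le\lambda$. This proves (b).

*Size and running time.* The first stage adds at most $\ln(1/p)/\rho^{L_0}\le\ln(1/p)/(\rho\lambda)$ blocks. If a later stage $L$ adds $k$ blocks, then

$$e^{-k\rho^L}\ge(1-\rho^L)^k>1-\rho^{L-1}\ge e^{-2\rho^{L-1}},$$

so $k<2/\rho$. Since $L_0=O(\ln(1/\lambda))$ and $L_1=O(\ln(1/\eta))$, we obtain (c). The encoding length of $\pi$ is linear in the number of agents used. ∎

Let $\lambda:=m^{-3}$. Approximate each of the $3m+1$ constants of $G$ within $\eta$ by a rational, and replace it by the formula of Lemma 4.4 on new agents. We call these agents *auxiliary* and the resulting formula $\hat G$. It has $O(m^7)$ agents and depth at most 5. As its value, take a rational $\hat V\in[V-\eta,V]$.

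**Lemma 4.5.** *The optimum of $\hat G$ with value $\hat V$ is at least $D+\theta$ in the yes-case and at most $D$ in the no-case.*

*Proof.* A contract without auxiliary agents has the same utility as in an ideal instance whose parameters are within $2\eta$ of Construction 4.2. By Lemma 4.3 and (R), the best such contract has utility at least $U-\theta=D+\theta$ in the yes-case and at most $U-3\theta<D$ in the no-case.

It remains to show that every contract $S$ with an auxiliary agent has utility at most $D$. The formula $\hat G$ is an OR of $m+1$ branches. Let $B$ be a branch that contains $k\ge1$ auxiliary agents of $S$. We claim that

$$(1-t_B(S))\,P_B(S)\ge\frac{1-\delta}{3\lambda}.\tag{1}$$

Suppose first that $k\le1/(3\lambda)$. By Lemma 4.4(b), every auxiliary agent has marginal at most $\lambda$ in $B$ under every contract. If no auxiliary agent works, then $B$ succeeds with probability at most $\max\{p_0,\max_i\alpha_i\}+2\eta\le1/3$. Hence $t_B(S)\le1/3+k\lambda\le2/3$. Since $P_B(S)\ge1/\lambda$, we obtain (1).

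Suppose now that $k>1/(3\lambda)$. If a working agent $i$ is pivotal for $B$ with probability $\pi_i$, then $1-t_B(S)\ge(1-\delta)\pi_i$ and $\Delta_{B,i}(S)\le\pi_i$. So each working agent contributes at least $1-\delta$ to the left side of (1), and (1) follows again.

By (1), the number $A$ of Observation 2.1(b) satisfies $A\ge(1-\delta)m^3/3$. This exceeds $4\kappa(1+Y)$, because $\kappa(1+Y)\le2m^2$. Since $\hat V\le V$, Lemma 3.3(b) bounds the utility of $S$ by $U-1<D$. ∎

*Proof of Theorem 4.1.* *Reduction.* Output the formula $\hat G\wedge z_1\wedge\dots\wedge z_K$ with $(\gamma,\delta)$-identical agents and value $\hat V\delta^{-K}$. It has depth at most 6 and $n=K+O(m^7)$ agents. Since $K\le m^{O(d)}$, it can be computed in polynomial time.

*Correctness.* Let $Z:=\hat V(\gamma/\delta)^K$. By Lemmas 3.1 and 4.5, the optimum is at least $\theta$ in the yes-case and at most $Z$ in the no-case. Since $\hat V/\theta=2^{O(m)}$ and $n^\varepsilon\ge K^\varepsilon\ge m^8$, we have

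$$\frac\theta Z\ge(\delta/\gamma)^{K-O(m)}\ge(\delta/\gamma)^{n-O(m^7)}>(\delta/\gamma)^{n-n^\varepsilon}.$$

A $(\delta/\gamma)^{n-n^\varepsilon}$-approximation therefore has utility greater than $Z$ exactly in the yes-case. This can be checked in polynomial time. ∎

## 5 Arbitrary Agents

We now allow arbitrary parameters and restrict the formula instead. A *restriction* of $F$ is a nonconstant formula obtained by fixing some leaves to true or false and simplifying. In a network, this corresponds to contracting and deleting edges. We identify formulas that differ only in the names of their agents.

Recall that $\omega(F)$ is the largest number of agents below an $\vee$ gate and that $\omega^-(F)$ is the largest number of agents below an $\vee$ gate other than the root. If there is no such gate, the respective number is 1. For example, every OR-of-ANDs has $\omega^-=1$.

**Theorem 5.1.** *Let $\mathcal C$ be a class of formulas that is closed under restrictions.*

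*(a) If $\omega$ is bounded on $\mathcal C$, then Optimal Contract on $\mathcal C$ can be solved in polynomial time.*

*(b) If $\omega$ is unbounded and $\omega^-$ is bounded, then it is NP-hard and has an FPTAS.*

*(c) If $\omega^-$ is unbounded, then for every fixed positive integer $d$ it is NP-hard to approximate within the factor $2^{n^d}$.*

We give the two algorithms first and the hardness results afterward. Let $|\mathcal I|$ denote the encoding length of the instance.

### 5.1 An Exact Algorithm

Associate the point $(t_G(S),E_G(S))$ with each contract $S\subseteq N(G)$. A *frontier* of $G$ contains one contract for each vertex of the lower convex hull of these points.

The leftmost point is $(t_G(\emptyset),0)$, and all other points have $E_G>0$. So all edges of the lower hull have positive slope. Its vertices are exactly the points that uniquely maximize $xt-E$ for some $x>0$. In particular, a frontier contains an optimal contract for every value.

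The following lemma rests on an observation of Babaioff et al. [1], who call the family of optimal contracts the *orbit*: its size is subadditive under conjunction. We include a proof.

**Lemma 5.2.** *A frontier of $G$ can be computed in $2^{O(\omega(G))}\cdot\mathrm{poly}(|\mathcal I|)$ time.*

*Proof.* *Algorithm.* Write $G=G_1\wedge\dots\wedge G_k$ with $k\ge1$, where each $G_j$ has at most $\omega(G)$ agents. Compute a frontier of each $G_j$ by enumeration. Then add the $G_j$ one at a time. For $G'\wedge G''$, form all unions of a contract from each of the two frontiers and keep the vertices of their lower hull.

*Correctness.* Write $t',E'$ and $t'',E''$ for the functions of $G'$ and $G''$. Suppose that the point of $S$ uniquely maximizes $x\,t't''-E'-E''$. Then its point in $G'$ uniquely maximizes $(x\,t''(S))\,t'-E'$, so it is a vertex for $G'$. The same holds for $G''$. Thus no vertex is missed.

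*Running time.* Let $S$ and $R$ give vertices for $G'\wedge G''$, with multipliers $x_S\le x_R$. Suppose that $t'(S)<t'(R)$ and $t''(S)>t''(R)$. Exchanging the parts in $G''$ improves neither contract, so

$$x_S\,t'(S)\,\bigl(t''(S)-t''(R)\bigr)\ \ge\ E''(S)-E''(R)\ \ge\ x_R\,t'(R)\,\bigl(t''(S)-t''(R)\bigr).$$

This contradicts $x_S\,t'(S)<x_R\,t'(R)$. The same argument applies with $G'$ and $G''$ swapped. Hence the pairs $(t',t'')$ of the vertices form a chain, and the new frontier is no larger than the two old ones together. Every computed frontier thus has at most $n2^{\omega(G)}$ contracts. ∎

### 5.2 An Approximation Scheme

**Proposition 5.3.** *For $\varepsilon\in(0,1)$, a contract with utility at least $(1-\varepsilon)\mathrm{OPT}$ can be computed in $2^{O(\omega^-(F))}\cdot\mathrm{poly}(|\mathcal I|,1/\varepsilon)$ time.*

Call $v-P_F(S)$ the *margin* of a contract. Rounding the payments works when the optimal margin is not too small. Otherwise, we show that one branch receives almost all payments, and we treat that branch exactly.

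The rounding step is a geometric trimming of the usual kind; compare [5, 9]. We need a version that never increases the success probability, because an increase raises the payments in parallel branches.

**Lemma 5.4.** *For a formula $G$ and $\xi\in(0,1)$, one can compute in $\mathrm{poly}(|\mathcal I|,1/\xi)$ time a family $\mathcal A(G)$ of contracts with the following property. For every $S\subseteq N(G)$, there is an $R\in\mathcal A(G)$ with*

$$(1-\xi)\,t_G(S)\le t_G(R)\le t_G(S),\qquad P_G(R)\le(1+\xi)\,P_G(S).$$

*Proof.* *Algorithm.* Split the gates so that each has two children, and let $\mu:=1+\xi/(2n)$. For a leaf $i$, store $\emptyset$ and $\{i\}$. For a gate $H$, form all unions of contracts stored at its children. Group the nonempty unions by $\lfloor\log_\mu t_H\rfloor$ and $\lfloor\log_\mu P_H\rfloor$. Store $\emptyset$ and, from each group, a contract with least $t_H$.

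*Correctness.* We show by induction that if $H$ has $g$ gates, then for every $S$ some stored $R$ satisfies

$$\mu^{-g}\,t_H(S)\le t_H(R)\le t_H(S),\qquad P_H(R)\le\mu^gP_H(S).$$

At an $\wedge$ gate, $t_H=t_1t_2$ and $P_H=P_1/t_2+P_2/t_1$. At an $\vee$ gate, $t_H=t_1+t_2-t_1t_2$ and $P_H=P_1/(1-t_2)+P_2/(1-t_1)$. In the latter case, $t_H$ is monotone, and multiplying both $t_1$ and $t_2$ by $x\le1$ multiplies $t_H$ by at least $x$.

In both cases, the union of the representatives at the children thus satisfies the bounds with $g-1$ in place of $g$. Passing to the stored member of its group costs one more factor $\mu$ and does not increase $t_H$. Finally, $\mu^n\le1+\xi$.

*Running time.* All success probabilities and nonzero payments are rationals of polynomial encoding length. Each gate therefore has $\mathrm{poly}(|\mathcal I|,1/\xi)$ groups. ∎

**Lemma 5.5.** *For every $h\in[0,1)$ and every real $x$, the function*

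$$S\mapsto\bigl(h+(1-h)\,t_G(S)\bigr)\Bigl(x-\frac{P_G(S)}{1-h}\Bigr)$$

*attains its maximum on every frontier of $G$.*

*Proof.* In terms of the point $(t,E)$, the function equals

$$\bigl(h+(1-h)t\bigr)x-E-\frac h{1-h}\cdot\frac Et .$$

It does not decrease when we move the point vertically down to an edge of the lower hull. That edge lies on a line $E=at-b$ with $a>0$. The line does not pass above $(t_G(\emptyset),0)$, so $b\ge0$. Along the edge, the function is an affine function of $t$ plus $hb/((1-h)t)$. It is convex and hence largest at an endpoint. ∎

*Proof of Proposition 5.3.* If the root of $F$ is not an $\vee$ gate, then $\omega(F)=\omega^-(F)$ and Lemma 5.2 applies. So let $F=F_1\vee\dots\vee F_k$, and let $H_j$ be the disjunction of all branches except $F_j$.

*Algorithm.* Let $\nu:=\varepsilon^3/(16k^2)$ and $\xi:=\varepsilon\nu/2$. Return the best of the following contracts:

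- all members of $\mathcal A(F)$;
- all contracts $T$ and $T\cup R$, where for some $j$ the contract $T$ is in the frontier of $F_j$ and $R\in\mathcal A(H_j)$.

*Correctness.* Let $S^*$ be optimal. Let $G=F_j$ be a branch with largest success probability under $S^*$, and let $H:=H_j$. Write

$$t:=t_G(S^*),\quad P:=P_G(S^*),\quad h:=t_H(S^*),\quad h_0:=t_H(\emptyset),\quad \Pi:=\frac{P_H(S^*)}{1-t}.$$

The success probability of $S^*$ is $t^*:=h+(1-h)t\le kt$. Its margin is $\sigma:=v-\Pi-P/(1-h)>0$, and $\mathrm{OPT}=t^*\sigma$.

*Case 1: $\sigma\ge\nu v$.* The representative of $S^*$ in $\mathcal A(F)$ has margin at least $\sigma-\xi v\ge(1-\varepsilon/2)\sigma$. Its utility is at least $(1-\xi)(1-\varepsilon/2)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$.

*Case 2: $\sigma<\nu v$.* The contract $S^*\cap N(G)$ has success probability at least $t$ and margin $\sigma_0:=v-P/(1-h_0)\ge\sigma$. By optimality of $S^*$, we have $\sigma_0\le k\sigma$. Moreover,

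$$\sigma_0-\sigma=\Pi+(v-\sigma_0)\,\frac{h-h_0}{1-h},\qquad v-\sigma_0\ge(1-k\nu)v\ge\frac v2 .$$

It follows that

$$\Pi\le k\sigma,\qquad h-h_0\le2k\nu.\tag{2}$$

Apply Lemma 5.5 with $x=v-\Pi$. It yields a contract $T$ in the frontier of $G$ such that

$$\tilde t:=h+(1-h)\,t_G(T),\qquad \tilde\sigma:=v-\Pi-\frac{P_G(T)}{1-h}$$

satisfy $\tilde t\tilde\sigma\ge\mathrm{OPT}$.

Suppose first that $h-h_0\le\varepsilon\tilde t$. Then $T$ alone has success probability at least $\tilde t-(h-h_0)\ge(1-\varepsilon)\tilde t$ and margin at least $\tilde\sigma$. Its utility is at least $(1-\varepsilon)\mathrm{OPT}$.

Otherwise, $\varepsilon\tilde t<h-h_0$. With $h\le t^*$ and (2), we obtain

$$\tilde t\le\frac{t^*}\varepsilon,\qquad t_G(T)\le\tilde t\le\frac{2k\nu}\varepsilon=\frac{\varepsilon^2}{8k}.$$

Let $R\in\mathcal A(H)$ represent $S^*\cap N(H)$, and consider $T\cup R$. Its success probability is at least $(1-\xi)\tilde t$. Since $t_H(R)\le h$, the agents of $T$ are paid at most $P_G(T)/(1-h)$. Since $\xi\le\varepsilon^2/(8k)$, the agents of $R$ are paid

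$$\frac{P_H(R)}{1-t_G(T)}\le(1+\xi)\bigl(1+2t_G(T)\bigr)\Pi\le\Bigl(1+\frac{\varepsilon^2}{2k}\Bigr)\Pi\le\Pi+\frac{\varepsilon^2\sigma}2 .$$

The margin is thus at least $\tilde\sigma-\varepsilon^2\sigma/2$, and

$$\tilde t\Bigl(\tilde\sigma-\frac{\varepsilon^2\sigma}2\Bigr)\ge\mathrm{OPT}-\frac\varepsilon2\,t^*\sigma=\Bigl(1-\frac\varepsilon2\Bigr)\mathrm{OPT}>0 .$$

Hence $u(T\cup R)\ge(1-\xi)(1-\varepsilon/2)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$.

*Running time.* Every branch satisfies $\omega(F_j)\le\omega^-(F)$. The bound follows from Lemmas 5.2 and 5.4. ∎

### 5.3 Hardness

Let $\mathrm{OR}_m$ and $\mathrm{AND}_m$ be the disjunction and the conjunction of $m$ agents. We show that two families account for all hard classes. The NP-hardness of the first is due to Emek and Feldman [5], but we need it with an explicit gap.

**Lemma 5.6.** *Let $G$ be $\mathrm{OR}_m$ or $x\vee\mathrm{AND}_m$. From an instance of Balanced Partition, one can compute in polynomial time rational parameters for $G$, a value $\hat V\ge1$, and a rational $D>0$ such that $\mathrm{OPT}\ge D+\theta$ in the yes-case and $\mathrm{OPT}\le D$ in the no-case.*

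*Proof.* It suffices to give an ideal instance without constants that encodes the input with a peak $U\ge1$. We then round its parameters using (R) and choose a rational $D\in[U-3\theta,\,U-2\theta]$.

*Reduction for $\mathrm{OR}_m$.* Let

$$\gamma_i:=\tfrac12,\qquad \delta_i:=1-\tfrac12e^{-w_i},\qquad c_i:=w_i(e^{w_i}-1).$$

Take $V$ and $U$ from Lemma 3.3 with $\kappa=Y=1$ and $q=2^{-m}/e$.

*Correctness.* We have $(1-\delta_i)c_i/(\delta_i-\gamma_i)=w_i$. So a contract $S$ has $A=w(S)$ and $Q=qe^{1-w(S)}$. The claim follows from Lemma 3.3(a).

*Reduction for $x\vee\mathrm{AND}_m$.* Let $V:=10^5$, $\zeta:=10^{-3}$, and $\kappa:=39600/(1+0.999/0.99)<2\cdot10^4$. Agent $x$ has $\gamma_x:=1/10$, $\delta_x:=1/2$, and $c_x:=2/5$. The other agents have

$$\delta_i:=(0.99\,e^{\zeta})^{1/m},\qquad \gamma_i:=\delta_ie^{-\zeta w_i},\qquad c_i:=\kappa\zeta w_i\,(1-e^{-\zeta w_i}).$$

*Correctness.* Let $I$ be the set of working agents of the conjunction, and let $r:=\zeta(w(I)-1)\in[-\zeta,\zeta]$. By Observation 2.1(a), the conjunction has

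$$t=0.99\,e^r\in[0.989,\,0.991],\qquad E=\kappa(r+\zeta).$$

If $x$ does not work, then the utility is at most $V(1-0.9\cdot0.009)=99190$. If $x$ works, then the utility is

$$g(r):=\frac{1+t}2\Bigl(V-\frac{2E}t-\frac1{1-t}\Bigr)=\frac{V(1+t)}2-\kappa(r+\zeta)\Bigl(1+\frac1t\Bigr)-\frac1{1-t}+\frac12 .$$

Using $dt/dr=t$, we obtain

$$g'(r)=\frac{Vt}2-\kappa\Bigl(1+\frac{1-r-\zeta}t\Bigr)-\frac t{(1-t)^2},\qquad g''(r)=\frac{Vt}2+\frac{\kappa(2-r-\zeta)}t-\frac{t(1+t)}{(1-t)^3}.$$

Thus $g'(0)=49500-39600-9900=0$. On $[-\zeta,\zeta]$, we have

$$g''\le5\cdot10^4+4.1\cdot10^4-1.4\cdot10^6\le-10^6 .$$

Hence $g(r)\le g(0)-(w(I)-1)^2/2$. Since $g(0)>99300$, the instance encodes the input with peak $U:=g(0)$. ∎

**Lemma 5.7.** *Let $m\ge2$. If $\omega(F)\ge m^2$, then some $G\in\{\mathrm{OR}_m,\ x\vee\mathrm{AND}_m\}$ is a restriction of $F$. If $\omega^-(F)\ge m^2$, then $z\wedge G$ is a restriction of $F$ for one of these formulas $G$ and a further agent $z$.*

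*Proof.* Define the *width* and the *length* of a formula as follows. Both are 1 for a leaf. At an $\vee$ gate, add the widths of the children and take the maximum of their lengths. At an $\wedge$ gate, take the maximum of the widths and add the lengths. By induction, a formula of width $a$ and length $b$ has at most $ab$ agents, and it has both $\mathrm{OR}_a$ and $\mathrm{AND}_b$ as restrictions.

Consider an $\vee$ gate with at least $m^2$ agents below it. If its width is at least $m$, restrict it to $\mathrm{OR}_m$. Otherwise, one of its children has length at least $m$. Restrict that child to $\mathrm{AND}_m$, another child to a single agent $x$, and the remaining children to false.

If the gate is not the root, then its parent is an $\wedge$ gate. For the second claim, restrict one sibling to a single agent $z$. For both claims, fix all remaining subformulas that branch off the path to the root: to true below an $\wedge$ gate and to false below an $\vee$ gate. ∎

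*Proof of Theorem 5.1.* Lemma 5.2 proves (a), and Proposition 5.3 gives the FPTAS in (b).

Let $\omega$ be unbounded on $\mathcal C$. By Lemma 5.7, one of the two families of Lemma 5.6 has infinitely many members in $\mathcal C$. Since $\mathcal C$ is closed under restrictions, it contains that whole family. Lemma 5.6 then gives the NP-hardness in (b).

If $\omega^-$ is unbounded, the same argument shows that $\mathcal C$ contains $z\wedge G$ for all members $G$ of one of the two families. Take the instance of Lemma 5.6, let $n$ be the number of agents of $z\wedge G$, and set

$$\delta_z:=\tfrac12,\qquad \gamma_z:=\frac{\theta\,2^{-n^d}}{4\hat V},\qquad c_z:=D(1-2\gamma_z),\qquad v:=2\hat V .$$

These numbers have polynomial encoding length, and $c_z\delta_z/(\delta_z-\gamma_z)=D$. By Lemma 3.1 with $K=1$, the optimum is at least $\theta$ in the yes-case and at most $\theta\,2^{-n^d}/2$ in the no-case. A $2^{n^d}$-approximation distinguishes these cases, which proves (c). ∎

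## 6 Discussion

Unless P = NP, the exceptional instances in the scheme of Emek and Feldman cannot be removed. For identical agents, the best polynomial-time approximation factor is $(\delta/\gamma)^{(1-o(1))n}$. For arbitrary agents, a class closed under restrictions has an FPTAS exactly if its OR gates below the root have boundedly many agents beneath them.

Several questions remain. The hardness parts of Theorem 5.1 use unequal costs, and more classes may be tractable with equal costs or identical agents. In particular, what is the least depth for which Theorem 4.1 holds? Further, the value $v$ in that theorem is exponential in $n$. We do not know how well the problem can be approximated for identical agents when $v$ is polynomially bounded.
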